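# Exact Model Checking of Continuous-Time Markov Chains against Timed Specifications

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dependability requirements usually demand that a timed property hold with at least a given probability. In this paper, we study the exact comparison of such a probability with a rational threshold, for finite continuous-time Markov chains. Earlier algorithms for multi-clock deterministic timed automata, and for time-bounded Metric Temporal Logic (MTL), only approximate the probability. Our main result is that the comparison is undecidable. This holds for one fixed deterministic timed automaton, for one fixed MITL formula, and, when the automaton is the input, for the Poisson process of rate 1. The proof uses constraints on the number of events in a time window to make the probabilities of all incorrect computations of a counter machine cancel. We also show that the comparison is decidable over a bounded time horizon, for MTL with past and counting and for nondeterministic timed automata.

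## 1 Introduction

Continuous-time Markov chains (CTMCs) are the standard model of performance and dependability analysis. Their basic model checking question is the *threshold problem*: is the probability of a given property greater than, equal to, or less than a given rational number? For the branching-time logic CSL, Aziz et al. [2] proved this decidable.

Richer properties are written as deterministic timed automata (DTA) or as MTL formulae. Chen, Han, Katoen and Mereacre [7] initiated the verification of CTMCs against multi-clock DTA in 2009. This line of work decides whether the probability is 0 or 1, and approximates it otherwise [7, 9]. For MTL, approximation algorithms are known over a bounded horizon [6]. Approximation does not settle the threshold problem, since it never terminates when the probability equals the threshold. To our knowledge, decidability has remained open for both formalisms.

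*An Example.* A CTMC describes the packets arriving at a router. The formula $\mathsf C^{\ge n}_I\,pkt$ says that at least $n$ packets arrive at a time distance in $I$. Consider two requirements.

- With probability at least $0.99$, no burst of five packets starts in the first minute. The property is $\Box_{(0,60)}\neg\mathsf C^{\ge5}_{(0,1)}pkt$.
- With probability at least $0.99$, no such burst starts before the session closes. The property is $(\neg\mathsf C^{\ge5}_{(0,1)}pkt)\ \mathsf U\ close$.

We show that requirements of the first kind can be checked exactly. In contrast, one unbounded until over bounded subformulae already makes the problem undecidable.

One step of our undecidability proof draws on the treatment of counting by Madnani, Krishna and Pandya [12], who study satisfiability and expressiveness and do not consider probabilities. They remove counting modalities by labelling events with a cyclic counter. They also oversample a timed word at integer times and split its analysis at those points. We use the first idea to obtain an MITL formula for undecidability, and the second resembles a step in the bounded case.

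Our first main result is undecidability. The usual method for timed systems is to have the specification accept only correct computations of a counter machine. That method is unavailable here, because positive probability is decidable for DTA. Instead, we give each candidate computation several signed encodings, whose probabilities count the possible orders of the fractional parts of the time stamps. The signed sum is positive for a correct halting computation and exactly zero for every other candidate.

Our second main result is that, over a bounded horizon, the probability is obtained from the exponential of a computable rational matrix. It can therefore be compared exactly with any rational number.

## 2 Markov Chains and Timed Specifications

A timed word is a sequence $(a_0,t_0)(a_1,t_1)\ldots$ of sets $a_i$ of propositions with time stamps $0=t_0<t_1<\cdots$.

### Continuous-Time Markov Chains

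A CTMC $M$ has a finite set $S$ of states, an initial distribution $\iota$, a stochastic matrix $P$, exit rates $E:S\to\mathbb Q_{>0}$, and a set of propositions labelling each state. All numbers are rational. The chain stays in $s$ for an exponentially distributed time of rate $E(s)$, and then moves to $s'$ with probability $P(s,s')$. Self-loops are allowed.

A run yields the infinite timed word in which $a_i$ is the label of the $i$th state and $t_i$ is the time at which that state is entered. If all rates are 1, the delays $t_{i+1}-t_i$ are independent exponential variables of rate 1, and they are independent of the sequence of states.

### Metric Temporal Logic with Counting

Formulae are given by
$$\varphi::=a\mid true\mid\neg\varphi\mid\varphi\wedge\varphi\mid\varphi\,\mathsf U_I\,\varphi\mid\varphi\,\mathsf S_I\,\varphi\mid\mathsf C^{\ge n}_I\varphi,$$
where $I$ is an interval with endpoints in $\mathbb N\cup\{\infty\}$. In the *pointwise semantics*, at a position $i$:

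- $\alpha\,\mathsf U_I\,\beta$ holds iff some $j>i$ has $t_j-t_i\in I$ and satisfies $\beta$, and $\alpha$ holds strictly between $i$ and $j$. The modality $\mathsf S_I$ is its mirror image.
- $\mathsf C^{\ge n}_I\alpha$ holds iff at least $n$ positions $j$ with $t_j-t_i\in I$ satisfy $\alpha$.

A word satisfies a formula if the formula holds at position 0. We omit $I=(0,\infty)$, and write $\Diamond_I\alpha$ for $true\,\mathsf U_I\,\alpha$, $\Box_I\alpha$ for $\neg\Diamond_I\neg\alpha$, and $\alpha\,\mathsf U^{\mathsf w}\beta$ for $\beta\vee(\alpha\wedge\alpha\,\mathsf U\,\beta)$. MTL is the fragment without $\mathsf C$. MITL further forbids singleton intervals.

In the *continuous semantics* of MTL, the label $a_i$ holds throughout $[t_i,t_{i+1})$, and the modalities range over real times instead of positions. We use the pointwise semantics unless stated otherwise.

### Timed Automata

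A timed automaton has finitely many locations and clocks. A transition reads one position of the word, checks a conjunction of comparisons between clocks and natural numbers, and resets some clocks. A word is accepted if some run reaches a final location. A DTA has one initial location, and its transitions with the same source and letter have disjoint guards.

In [7, 9], the label of a state is read when the state is left rather than entered. Our results hold under either convention. In Section 3 all rates are 1 and only the delays between letters are tested, and in Section 4 the shift is definable in the logic used there.

### The Threshold Problem

We write $\Pr_M(\Phi)$ for the probability that a run satisfies a formula $\Phi$, or is accepted by an automaton $\Phi$. For ${\bowtie}\in\{<,\le,=,\ge,>\}$ and rational $\theta$, the *threshold problem* asks whether $\Pr_M(\Phi)\bowtie\theta$.

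In the *time-bounded* problem, an integer $H\ge1$ is also given, and $\Phi$ is evaluated on the part of the run in $[0,H)$. We denote that probability by $\Pr^H_M(\Phi)$. The following known results are not used in our proofs.

**Theorem 1** ([6, 7, 9])**.** *For a DTA $\Phi$, it is decidable whether $\Pr_M(\Phi)$ is 0 and whether it is 1, and $\Pr_M(\Phi)$ can be approximated to any precision. Time-bounded probabilities can be approximated for MTL and for timed automata.*

## 3 Undecidability of the Threshold Problem

Our main results are the following two theorems.

**Theorem 2.** *For each ${\bowtie}\in\{<,\le,=,\ge,>\}$, it is undecidable whether $\Pr_M(\Phi)\bowtie\frac12$ in each of the following settings.*

1. *The input is $M$, and $\Phi$ is a fixed future MITL formula with one unbounded modality, whose other intervals have the form $(0,d)$ or $(0,d]$.*
2. *The input is $M$, and $\Phi$ is a fixed DTA with ten clocks.*
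3. *The input is a DTA $\Phi$ with ten clocks over a one-letter alphabet, and $M$ is the one-state chain.*
4. *The input is $M$, and $\Phi$ is a fixed future MITL formula in the continuous semantics.*

*In all four settings, every exit rate of $M$ is 1.*

**Theorem 3.** *The time-bounded threshold problem is decidable for MTL with past and counting in the pointwise semantics, for MTL with past in the continuous semantics, and for nondeterministic timed automata.*

We prove Theorem 2 through Lemmas 1 to 6, with parts 3 and 4 completed in the appendices. Theorem 3 is proved in Section 4.

### 3.1 Insertion Scripts

We consider timed words whose $i$th event is near time $i$, and put $x_i=t_i-i$. Thus $x_0=0$. A *script* constrains the order of the variables $x_1,x_2,\ldots$ with the help of ten *markers* $m_0,\ldots,m_9$. Each marker points to an earlier variable, and we also write $m_w$ for that variable.

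The $i$th *move* of a script introduces $x_i$. The move $(u,v;w)$ imposes
$$m_u<x_i<m_v$$
and then makes $m_w$ point to $x_i$. The move $(u,v;-)$ imposes the same constraint and changes no marker.

Every script begins with the *setup*. Initially $m_0$ points to $x_0$. The first move is special: it imposes $x_0<x_1<1$ and makes $m_9$ point to $x_1$. It is followed by $(w-1,9;w)$ for $w=1,\ldots,8$. The markers are now arranged as
$$m_0<\underbrace{m_1<m_2}_{A_1}<\underbrace{m_3<m_4}_{B_1}<\underbrace{m_5<m_6}_{A_2}<\underbrace{m_7<m_8}_{B_2}<m_9 .$$

We call the four indicated closed intervals *clusters*, and write $|X|$ for the number of variables in a cluster $X$. The five open intervals $(m_{2k},m_{2k+1})$ are the *gaps*. The *left count* is the number of variables other than $x_0$ that are at most $m_0$.

After the setup, a script uses three kinds of operation.

- **Push.** The operation $\mathrm{push}(w)$ is the move $(w,w+1;w)$ for even $w$, and $(w-1,w;w)$ for odd $w$. It moves a marker into the adjacent gap. We write $\mathrm{grow}(X)$ for the push of the left marker of $X$.
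- **Probe.** For $X=[m_w,m_{w+1}]$, the operation $\mathrm{probe}(X)$ is the move $(w,w+1;-)$.
- **Renewal.** The operation $\mathrm{renew}(c)$ replaces $A_c$ and $B_c$ by new clusters, created inside the middle gap:
$$\begin{aligned}\mathrm{renew}(1)&=(4,5;0)\,(0,5;1)\,(1,5;2)\,(2,5;3)\,(3,5;4),\\ \mathrm{renew}(2)&=(4,5;9)\,(4,9;8)\,(4,8;7)\,(4,7;6)\,(4,6;5).\end{aligned}$$

An *ordering* of a finite script is a linear order on its variables that satisfies all the constraints between them. Let $\mathrm{ord}(\pi)$ be the number of orderings of the script $\pi$.

**Lemma 1.** *After the setup and after each operation, every ordering has $m_0<\cdots<m_9$ and has no variable in a gap. The cluster sizes and the left count are the same in all orderings. Moreover:*

1. *The setup has one ordering. Its clusters have size 2 and its left count is 0.*
2. *A push leaves $\mathrm{ord}$ unchanged. It adds 1 to the size of the cluster whose marker is pushed, if any. The operation $\mathrm{push}(0)$ adds 1 to the left count.*
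3. *The operation $\mathrm{probe}(X)$ multiplies $\mathrm{ord}$ by $|X|-1$ and then adds 1 to $|X|$.*
4. *The operation $\mathrm{renew}(c)$ leaves $\mathrm{ord}$ unchanged and sets $|A_c|=|B_c|=2$. The operation $\mathrm{renew}(1)$ adds the old value of $|A_1|+|B_1|+1$ to the left count.*

*No other sizes or counts change.*

*Proof.* We use induction on the script. The claim for the setup is immediate. The orderings of an extended script are obtained by inserting the new variables into the orderings of the shorter script.

A push inserts its variable into a gap. The gap is empty, so this can be done in exactly one way, and the remaining part of the gap is still empty.

A probe of $X$ inserts its variable between any two consecutive variables of $X$. There are $|X|-1$ choices, and none of them affects a gap.

The operation $\mathrm{renew}(1)$ inserts five variables in increasing order into the empty middle gap. This can be done in exactly one way, and they become $m_0,\ldots,m_4$. Besides the new $m_0$ itself, the variables added to the left count are exactly those of the old $A_1$ and $B_1$. The operation $\mathrm{renew}(2)$ is symmetric, except that the old clusters end up to the right of $m_9$. ∎

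For $1\le r\le n$, define the positive number
$$J(n,r)=\int_{0<y_1<\cdots<y_n<1}e^{-y_r}\,dy .$$

**Lemma 2.** *Let $\pi$ be a script with $n$ moves that ends with $\mathrm{push}(0)$, and let $r$ be its final left count. If the delays are independent and exponential of rate 1, then the numbers $x_i=t_i-i$ satisfy the constraints of $\pi$ with probability $e^{-n}J(n,r)\,\mathrm{ord}(\pi)$.*

*Proof.* The vector $(t_1,\ldots,t_n)$ has density $e^{-t_n}=e^{-n}e^{-x_n}$ on the increasing positive sequences. The constraints force every $x_i$ with $i\ge1$ into $(0,1)$. Hence every solution gives an increasing positive sequence of times.

Up to a null set, the solutions form a disjoint union of simplices in $(0,1)^n$, one for each ordering. At the end $m_0$ points to $x_n$. So on each simplex, $x_n$ is the $r$th smallest coordinate, and the integral of $e^{-x_n}$ is $J(n,r)$. ∎

### 3.2 Counters from Cancellation

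Fix a deterministic machine $\mathcal T$ with counters $c\in\{1,2\}$, both initially zero. An instruction does one of three things:

- it increments a counter and jumps;
- it tests a counter, jumping to one place if the counter is zero, and otherwise decrementing it and jumping to another;
- it halts.

We assume that $\mathcal T$ empties both counters before it halts. Whether such a machine halts is undecidable [13].

A *control path* $\gamma$ is a finite path in the flow graph of $\mathcal T$ from the initial instruction to the halting one. Its steps have types $\mathrm{inc}_c$, $\mathrm{dec}_c$ and $\mathrm{zero}_c$, and it need not respect the counter values. A *signing* $\sigma$ of $\gamma$ assigns $+$ or $-$ to each $\mathrm{inc}$ and $\mathrm{dec}$ step. Let $\mathrm{sgn}(\sigma)$ be the product of these signs.

The script $\pi(\gamma,\sigma)$ consists of the setup, one *round* for each step of $\gamma$, and a final $\mathrm{push}(0)$. A round starts with the *refresh* $\mathrm{push}(0),\ldots,\mathrm{push}(9)$ and continues as in the following table. Here $\delta_c=(|A_c|-|B_c|)/2$.

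| Step | Operations after the refresh | Factor in $\mathrm{ord}$ | New $\delta_c$ |
|---|---|---|---|
| $\mathrm{inc}_c,+$ | $\mathrm{grow}(A_c)\ \mathrm{grow}(A_c)$ | $1$ | $\delta_c+1$ |
| $\mathrm{inc}_c,-$ | $\mathrm{grow}(A_c)\ \mathrm{grow}(B_c)$ | $1$ | $\delta_c$ |
| $\mathrm{dec}_c,+$ | $\mathrm{probe}(A_c)\ \mathrm{grow}(B_c)\ \mathrm{grow}(B_c)\ \mathrm{grow}(B_c)$ | $\lvert A_c\rvert-1$ | $\delta_c-1$ |
| $\mathrm{dec}_c,-$ | $\mathrm{probe}(B_c)\ \mathrm{grow}(A_c)\ \mathrm{grow}(B_c)\ \mathrm{grow}(B_c)$ | $\lvert B_c\rvert-1$ | $\delta_c-1$ |
| $\mathrm{zero}_c$ | $\mathrm{renew}(c)$ | $1$ | $0$ |

The last two columns follow from Lemma 1, with sizes taken just after the refresh. The refresh adds 2 to every cluster, so it does not change $\delta_1$ or $\delta_2$. In particular, these two numbers are integers at the end of every round.

If a marker points to $x_j$ when move $i$ is made, its *age* at that move is $i-j$.

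**Lemma 3.** *The number $n_\gamma$ of moves of $\pi(\gamma,\sigma)$ and its final left count $r_\gamma$ do not depend on $\sigma$. No marker ever has age greater than 18.*

*Proof.* The two signed versions of a step have the same number of moves, and they add the same amount to $|A_c|+|B_c|$. The first claim now follows from Lemma 1.

The setup and the first refresh are moves $1,\ldots,19$. The oldest marker during these moves is $m_9$, which reaches age 18. Afterwards, every marker is set at the same place in each refresh, and a round has at most 15 moves. ∎

Define the signed count
$$Z(\gamma)=\sum_\sigma\mathrm{sgn}(\sigma)\,\mathrm{ord}(\pi(\gamma,\sigma)).$$

**Lemma 4.** *If $\gamma$ is the halting computation of $\mathcal T$, then $Z(\gamma)>0$. For every other control path, $Z(\gamma)=0$.*

*Proof.* For each $k$, consider the Laurent polynomial
$$F_k(z_1,z_2)=\sum_\sigma\mathrm{sgn}(\sigma)\,\mathrm{ord}(\pi_{k,\sigma})\,z_1^{\delta_1}z_2^{\delta_2}.$$
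Here $\sigma$ ranges over the signings of the first $k$ steps, $\pi_{k,\sigma}$ is the script up to the end of round $k$, and $\delta_1,\delta_2$ are the values at that point. We have $F_0=1$. The table gives the effect of the next step on each term.

- For $\mathrm{inc}_c$, the power $z_c^{\delta}$ becomes $z_c^{\delta+1}-z_c^\delta$. So $F_{k+1}=(z_c-1)F_k$.
- For $\mathrm{dec}_c$, both signs lead to the exponent $\delta-1$. Their factors combine to $(|A_c|-1)-(|B_c|-1)=2\delta$. So $F_{k+1}=2\,\partial F_k/\partial z_c$.
- For $\mathrm{zero}_c$, the power $z_c^\delta$ becomes 1. So $F_{k+1}$ is $F_k$ with 1 substituted for $z_c$.

Suppose that the first $k$ steps are a correct computation, reaching counter values $v_1,v_2$. By induction, these rules give
$$F_k=\kappa\,(z_1-1)^{v_1}(z_2-1)^{v_2}\quad\text{for some }\kappa>0 .$$

An incorrect next step is of one of two kinds. If it is $\mathrm{dec}_c$ with $v_c=0$, the derivative is zero. If it is $\mathrm{zero}_c$ with $v_c>0$, the substitution gives zero. In both cases, all later polynomials are zero as well.

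Finally, the last push does not change $\mathrm{ord}$, so $Z(\gamma)$ is the value of the last polynomial at $(1,1)$. For an incorrect path this is 0. A correct path is the halting computation, which ends with $v_1=v_2=0$, so the value is $\kappa>0$. ∎

For instance, the four signings of $\mathrm{inc}_1\,\mathrm{dec}_1$ contribute $7-5-6+6=2$. The incorrect sequence $\mathrm{inc}_1\,\mathrm{zero}_1$ contributes $1-1=0$.

### 3.3 From Scripts to Specifications

**Construction of the chain.** First define a discrete-time Markov chain $g_0,g_1,\ldots$ that generates a script, one move at a time.

It begins by tossing a fair coin, whose outcome it remembers as a proposition $h$. It then follows the flow graph of $\mathcal T$, choosing each branch of a test and each sign by a further fair coin. The state $g_i$ records:

- the coin $h$, the current instruction, the choices made for it, and the place in the round;
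- move $i$ and the ages of the markers;
- the product of the signs so far;
- $i$ modulo 20.

After the final push, the chain makes no more moves, but keeps $h$ and continues counting modulo 20. If it never reaches the halting instruction, it generates an infinite script. The age bound of Lemma 3 applies to such scripts too, so the chain is finite.

The script $\pi(\gamma,\sigma)$ is generated with a probability $p_\gamma>0$. This probability depends on neither $\sigma$ nor $h$.

Let $M_{\mathcal T}$ be the CTMC with all rates 1 whose $j$th state is the window $(g_j,\ldots,g_{j+18})$. It is computable from $\mathcal T$. Position $j$ carries the following propositions, where $1\le d\le18$:

- $h$, if the coin says so, and $start$, if $j=0$;
- $up_d$, if move $j+d$ imposes $x_j<x_{j+d}$;
- $dn_d$, if move $j+d$ imposes $x_{j+d}<x_j$;
- $acc$, if move $j$ is the final push and the product of the signs is $+$;
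- $b_k$, where $k=j\bmod20$.

**Formula specifying the constraints.** The inequality $x_j<x_{j+d}$ says that $t_{j+d}-t_j>d$. In other words, fewer than $d$ events occur in $(t_j,t_j+d]$. Similarly, $x_{j+d}<x_j$ says that at least $d$ events occur in $(t_j,t_j+d)$. The bound $x_1<1$ says that some event occurs in $(0,2)$.

Hence the time stamps satisfy the generated script iff the following formula holds at every position:
$$(start\to\mathsf C^{\ge1}_{(0,2)}true)\ \wedge\ \bigwedge_{d=1}^{18}\Big[(up_d\to\neg\mathsf C^{\ge d}_{(0,d]}true)\wedge(dn_d\to\mathsf C^{\ge d}_{(0,d)}true)\Big].$$

**Elimination of the counting modalities.** We apply the cyclic labelling of [12]. There, the labels are existentially quantified. Here, the chain produces them deterministically, so they do not affect any probability. Let $\oplus$ denote addition modulo 20.

**Lemma 5.** *Let $1\le d\le18$, and let $I$ be a bounded interval with left endpoint 0 excluded. At a position labelled $b_k$, the formulae $\mathsf C^{\ge d}_I\,true$ and $\Diamond_I\,b_{k\oplus d}$ are equivalent.*

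*Proof.* At position $j$, the first formula holds iff $t_{j+d}-t_j\in I$. The first position after $j$ with label $b_{k\oplus d}$ is $j+d$. So the second formula holds under the same condition. ∎

The counting formula above is therefore equivalent, on runs of $M_{\mathcal T}$, to
$$\psi=(start\to\Diamond_{(0,2)}b_1)\wedge\bigwedge_{k=0}^{19}\bigwedge_{d=1}^{18}\Big[(b_k\wedge up_d\to\neg\Diamond_{(0,d]}b_{k\oplus d})\wedge(b_k\wedge dn_d\to\Diamond_{(0,d)}b_{k\oplus d})\Big].$$
Our specification is
$$\varphi=\psi\ \mathsf U^{\mathsf w}\ \big(acc\vee(\neg h\wedge\neg\psi)\big).$$
It does not depend on $\mathcal T$.

**Lemma 6.** *We have*
$$\Pr\nolimits_{M_{\mathcal T}}(\varphi)=\frac12+\frac12\sum_\gamma p_\gamma\,e^{-n_\gamma}J(n_\gamma,r_\gamma)\,Z(\gamma).$$

*Proof.* Call a run *faithful* if its time stamps satisfy all constraints of its script. This means that $\psi$ holds at every position. Note that $\psi$ holds trivially from the final push onwards, and that a run that is not faithful has a first position violating $\psi$. Hence $\varphi$ holds exactly in the following two cases:

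> (∗) the run is faithful and its script is finite with sign $+$; or $h$ is false and the run is not faithful.

Let $P^+$ be the probability that the run is faithful and its script is finite with sign $+$. Define $P^-$ in the same way for sign $-$. Both events are independent of $h$.

A faithful run with an infinite script has all its delays below 2, which has probability zero. So the probability of not being faithful is $1-P^+-P^-$. By (∗),
$$\Pr\nolimits_{M_{\mathcal T}}(\varphi)=P^++\tfrac12(1-P^+-P^-)=\tfrac12+\tfrac12(P^+-P^-).$$

The delays are independent of the script. By Lemmas 2 and 3,
$$P^\pm=\sum_\gamma p_\gamma\,e^{-n_\gamma}J(n_\gamma,r_\gamma)\sum_{\mathrm{sgn}(\sigma)=\pm}\mathrm{ord}(\pi(\gamma,\sigma)).$$
Both series have nonnegative terms and sum to at most 1. Subtracting them term by term gives the claim. ∎

*Proof of Theorem 2.* (1) By Lemmas 4 and 6, $\Pr_{M_{\mathcal T}}(\varphi)>\frac12$ if $\mathcal T$ halts, and $\Pr_{M_{\mathcal T}}(\varphi)=\frac12$ otherwise. This settles the relations $>$, $\le$ and $=$. If we place $acc$ on the scripts of sign $-$ instead, then $P^+$ and $P^-$ exchange roles. This settles $<$ and $\ge$. The same exchange applies in the other three parts.

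(2) Add to the label of position $i$ a description of move $i$, if there is one. It consists of the triple $(u,v;w)$ and the ages $d_u,d_v$ of $m_u,m_v$. There are finitely many descriptions, and they do not depend on $\mathcal T$.

The automaton has a clock $y_w$ for each marker, and resets it whenever that marker is set. At move $i$ we have $y_u=t_i-t_{i-d_u}$ and $y_v=t_i-t_{i-d_v}$. So the constraint of the move is the guard
$$y_u>d_u\ \wedge\ y_v<d_v .$$
For move 1 the guard is $1<y_0<2$.

When a guard first fails, the automaton accepts if $h$ is false and rejects otherwise. When it passes the guard at a position labelled $acc$, it accepts. This automaton is deterministic and accepts exactly the runs in (∗). So it has the same probability as $\varphi$.

Parts (3) and (4) are proved in Appendices A and B. ∎

## 4 Threshold Checking over a Bounded Horizon

We now prove Theorem 3. Fix $M$, $H$ and a specification $\Phi$. We start with two transformations of a run, both of which add points to it.

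1. *Uniformisation.* Choose a rational $\Lambda$ that is at least every exit rate. Let $Q=S\times\{act,idle\}$. From a state $(s,\cdot)$, move to $(s',act)$ with probability $E(s)P(s,s')/\Lambda$, and to $(s,idle)$ with probability $1-E(s)/\Lambda$. Call this matrix $\hat P$. Give every state rate $\Lambda$, and start in $(s,act)$ with probability $\hat\iota(s,act)=\iota(s)$.

   The jump times now form a Poisson process of rate $\Lambda$, independent of the states. Deleting the idle positions gives a run with the law of $M$.

2. *Oversampling at integer times.* Add the points $0,1,\ldots,H-1$, each marked with the state occupied at that time. Let $\mathbf y=(y_0,\ldots,y_{H-1})\in Q^H$ list these states. The added points split the run into $H$ unit segments, which we call *rows*.

Almost surely, there are finitely many jumps in $(0,H)$, and their fractional parts are nonzero and distinct. List these as $0<x_1<\cdots<x_n<1$. Suppose that the jump with fractional part $x_l$ occurs at time $j_l+x_l$ and enters $q_l$. The *column word* of the run is
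$$W=\mathbf y\,(j_1,q_1)\cdots(j_n,q_n).$$
It is a word over a finite alphabet. We number its first letter 0, and put $j_0=0$, $x_0=0$ and $q_0=y_0$.

The proof has three steps. We turn $\Phi$ into a finite automaton on column words, sum the probabilities of the accepted words, and compare the sum with $\theta$.

**Lemma 7.** *One can compute a deterministic finite automaton $D$ that accepts the column word of a run iff the part of the run in $[0,H)$ satisfies $\Phi$.*

*Proof.* Consider monadic second-order logic (MSO) over the positions of a finite timed word. Its atomic formulae test labels, the order of positions, and conditions $t_j-t_i\bowtie d$ with $d\in\mathbb N$.

A pointwise formula translates into this logic by writing out its semantics. A timed automaton translates by guessing the transition taken at each position. The value of a clock is then the distance to its last reset, or to position 0 if there is none.

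The positions of the timed word in $[0,H)$ correspond to the letters $l$ of $W$ for which $q_l$ is an $act$ state. For two letters $l,l'$, the difference between their times is $(j_{l'}-j_l)+(x_{l'}-x_l)$, and $|x_{l'}-x_l|<1$. So this difference compares with $d$ as the pair $(j_{l'}-j_l,\,l')$ compares lexicographically with $(d,\,l)$. Taking $d=0$ gives the temporal order of the positions.

There are finitely many rows, so all these conditions are first-order definable in $W$. We obtain an MSO sentence over finite words, and hence $D$ by Büchi's theorem [5]. The continuous semantics is treated in Appendix B. ∎

**Lemma 8.** *One can compute a rational square matrix $K$ and rational vectors $\alpha,\beta$ such that $\Pr^H_M(\Phi)=\alpha^{\mathsf T}e^{K}\beta$.*

*Proof.* A configuration of $n$ Poisson points in $(0,H)$ has density $\Lambda^ne^{-\Lambda H}$. The configurations with a given sequence of rows $j_1,\ldots,j_n$ form a simplex of volume $1/n!$. Hence a column word $W$ has probability
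$$e^{-\Lambda H}\,\frac{\Lambda^n}{n!}\,\mathrm{wt}(W).$$
Here $\mathrm{wt}(W)$ is the product of $\hat\iota(y_0)$ and the entries of $\hat P$ along all rows, with row $j$ starting from $y_j$. It is zero unless each row $j<H-1$ ends in $y_{j+1}$. An empty row ends where it starts.

We compute this weight together with the run of $D$, using states $(\mathbf y,\mathbf v,f)$. The vector $\mathbf v\in Q^H$ holds the current state of each row, and $f$ is a state of $D$.

- The vector $\alpha$ gives weight $\hat\iota(y_0)$ to $(\mathbf y,\mathbf y,f)$, where $f$ is the state of $D$ after reading $\mathbf y$. Its other entries are zero.
- A letter $(j,q)$ has weight $\hat P(v_j,q)$. It replaces $v_j$ by $q$ and advances $f$.
- The vector $\beta$ is 1 if $f$ is accepting and $v_j=y_{j+1}$ for all $j<H-1$. It is 0 otherwise.

Let $R$ be the sum of the matrices of all letters $(j,q)$. Then $\alpha^{\mathsf T}R^n\beta$ is the total weight of the accepted column words with $n$ jumps. Therefore
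$$\Pr\nolimits^H_M(\Phi)=e^{-\Lambda H}\sum_{n\ge0}\frac{\Lambda^n}{n!}\,\alpha^{\mathsf T}R^n\beta=\alpha^{\mathsf T}e^{\Lambda(R-H\cdot\mathrm{Id})}\beta .\qquad∎$$

*Proof of Theorem 3.* We finish as in [2]. From the Jordan form of $K$, compute distinct algebraic numbers $\lambda_i$ and algebraic coefficients $a_i$ such that
$$\alpha^{\mathsf T}e^K\beta-\theta=\sum_i a_ie^{\lambda_i}.$$
The Lindemann–Weierstrass theorem states that the exponentials of distinct algebraic numbers are linearly independent over the algebraic numbers. So the sum is zero iff every $a_i$ is zero, which is decidable. If the sum is not zero, successive approximation eventually determines its sign. ∎

**Corollary 1.** *The threshold problem on infinite runs is decidable for formulae in which every future modality has a bounded interval.*

*Proof.* Let $H$ exceed the sum of the right endpoints of these intervals. The truth of the formula at time 0 depends only on the part of the run in $[0,H)$. Now apply Theorem 3. ∎

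By Theorem 2(1), the corollary fails as soon as one unbounded until is allowed.

## 5 Discussion and Related Work

Aziz et al. [2] used the Lindemann–Weierstrass theorem to decide CSL. Donatelli, Haddad and Sproston [8] extended CSL with one-clock DTA. Chen et al. [7] allowed any number of clocks and characterised the acceptance probability by integral equations, and Fu [9] gave an approximation algorithm with error bounds. Theorem 2 shows that no algorithm can turn these approximations into exact comparisons. In particular, the extension of CSL by multi-clock DTA has an undecidable model checking problem.

Chen, Diciolla, Kwiatkowska and Mereacre [6] approximate time-bounded probabilities for MTL and timed automata. Theorem 3 gives a closed form and an exact comparison. Placing the unit segments on top of one another, as in Lemma 7, is the technique of Ouaknine, Rabinovich and Worrell [14] for time-bounded verification. What Section 4 adds is that the probability measure can be computed along the same stacked word.

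Quantitative reachability is undecidable for stochastic timed games [1, 4]. Those reductions rely on players who choose delays. Our setting has no players, and the specification only observes exponential delays. Henzinger and Raskin [11] encode computations without exact timing for nondeterministic timed automata. They use nondeterminism to detect errors, whereas our construction never detects an incorrect step.

Several ingredients of Section 3 have precedents. The cyclic labels come from [12]. The correspondence between volumes and linear extensions is due to Stanley [15]. Modelling multiplication and differentiation by counting combinatorial choices is classical; see Blasiak and Flajolet [3]. Garrabrant and Pak [10] simulate machines by cancellation modulo 2 when counting pattern-avoiding permutations. Our contribution is the signed simulation of Lemma 4 by order constraints of bounded age, arranged so that the cancellation is exact for the probabilities.

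We do not claim that ten clocks are necessary. With one clock, the probability solves a finite linear system whose coefficients are transient probabilities of CTMCs [7, 8], which are numbers of the kind handled in Section 4. We leave open the cases of two to nine clocks, and the complexity of the time-bounded problem.

## Appendix A: Proof of Theorem 2(3)

The chain now supplies only independent exponential delays. We move the generation of the script into the automaton, which reads all choices from the timing.

*The coin.* We use von Neumann's trick. The automaton reads the delays in consecutive pairs, until it finds a pair in which exactly one delay is below 1. It sets $h$ to true iff that delay is the first of the pair. This phase uses one clock and ends almost surely, and $h$ is a fair coin. The later delays are independent of this phase. We renumber the current position as 0 and measure time from it.

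*The choices.* The automaton follows the flow graph of $\mathcal T$ in its locations. It expects move $i$ at time $t_i=k_i+x_i$, where the $k_i$ are integers and $k_0=0$. The increments $k_i-k_{i-1}$ are 1, except at the first two moves of each round. There the pair of increments encodes the step:

- $(1,3)$ for an $\mathrm{inc}$ or $\mathrm{dec}$ step with sign $+$;
- $(2,2)$ for an $\mathrm{inc}$ or $\mathrm{dec}$ step with sign $-$;
- $(3,1)$ for a $\mathrm{zero}$ step, which is permitted only at a test instruction.

The guards are those in the proof of Theorem 2(2). The age of a marker that points to $x_j$ is replaced by $k_i-k_j$. These numbers are bounded, so they can be stored in the location.

The first move of a round is $\mathrm{push}(0)$, whose constraint implies $0<x_i-m_0<1$. So if $m_0$ points to $x_j$, the clock $y_0$ lies in $(k_i-k_j,\ k_i-k_j+1)$. We add this redundant condition to the guard. The guards for the three increments are then disjoint, and the automaton learns the step deterministically.

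If no guard is satisfied, the automaton accepts when $h$ is false and rejects otherwise. If it completes a script, it accepts iff the sign is $+$.

*The probability.* The automaton completes $\pi(\gamma,\sigma)$ exactly when the numbers $t_i-k_i$ satisfy the constraints of that script. If $\gamma$ has $|\gamma|$ steps, the last integer is $k_{n_\gamma}=n_\gamma+2|\gamma|$, whatever the signing. By the calculation in Lemma 2, the script is completed with probability
$$e^{-n_\gamma-2|\gamma|}J(n_\gamma,r_\gamma)\,\mathrm{ord}(\pi(\gamma,\sigma)).$$

These events are disjoint, since the automaton is deterministic. An infinite simulation requires all delays to be below 4, and so has probability zero. As in Lemma 6, the acceptance probability is
$$\frac12+\frac12\sum_\gamma e^{-n_\gamma-2|\gamma|}J(n_\gamma,r_\gamma)\,Z(\gamma).$$
By Lemma 4, this exceeds $\frac12$ if $\mathcal T$ halts and equals $\frac12$ otherwise. ∎

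## Appendix B: The Continuous Semantics

**Proof of Theorem 2(4).** We keep the chain $M_{\mathcal T}$. Suppose that position $j$ carries $b_k$. After time $t_j$, the proposition $b_{k\oplus d}$ first holds at time $t_{j+d}$. So $\psi$ holds at time $t_j$ in the continuous semantics iff it holds at position $j$ in the pointwise semantics.

It remains to evaluate $\psi$ at the jump times only. Let
$$\chi=\bigwedge_{k=0}^{19}\big(b_k\to b_k\,\mathsf U\,(b_{k\oplus1}\wedge\psi)\big).$$
At a time in $[t_j,t_{j+1})$, the only possible witness for this until is $t_{j+1}$. So $\chi$ holds at that time iff $\psi$ holds at $t_{j+1}$.

Hence $ok=\psi\wedge\chi\wedge\Box\chi$ holds at time 0 iff the run is faithful. The formula
$$(ok\wedge\Diamond acc)\vee(\neg h\wedge\neg ok)$$
therefore defines the event (∗), and Lemma 6 applies to it. ∎

**Proof of Lemma 7 for the continuous semantics.** Put $x_{n+1}=1$. Divide $[0,1)$ into *columns*: the points $x_l$ and the open intervals $(x_l,x_{l+1})$, for $0\le l\le n$. A *cell* is a column shifted by a row number $j<H$. It is specified by a letter position of $W$ together with a row and a kind, point or open. There are finitely many rows and kinds.

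We show by induction that the truth of each formula is constant on every cell, and that the set of cells where it holds is first-order definable in $W$.

Consider a cell in row $j$ at position $l$. Its state is that of the last letter $(j,q)$ at a position at most $l$, or $y_j$ if there is no such letter. This handles propositions, and the Boolean cases are immediate.

Now consider $\alpha\,\mathsf U_I\,\beta$ at a time $\tau$ in a cell $C$. A witness exists in a cell $C'$ iff the following three conditions hold:

1. $\beta$ holds on $C'$.
2. $\alpha$ holds on all cells strictly between $C$ and $C'$, and on each of $C$ and $C'$ that is open.
3. Some $\tau'\in C'$ satisfies $\tau'>\tau$ and $\tau'-\tau\in I$.

The first two conditions are definable by induction and do not depend on $\tau$. For the third, let $d$ be the row of $C'$ minus the row of $C$.

- If the columns differ, $\tau'-\tau$ lies in $(d-1,d)$ or in $(d,d+1)$, according to their order.
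- If they are the same point column, $\tau'-\tau=d$.
- If they are the same open column, $\tau'-\tau$ lies in $(d-1,d+1)$. For every $\tau$, it can be chosen below, equal to, or above $d$.

The endpoints of $I$ are integers or $\infty$. So in each case, condition 3 depends only on $d$, the order of the columns, and their kinds. It is thus definable and independent of $\tau$. The case of $\mathsf S_I$ is symmetric.

Evaluating the resulting formula at the cell $\{0\}$ gives a first-order sentence over $W$, and Büchi's theorem gives $D$. ∎
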